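\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\rm\bf Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\title{Isometries of length spectrum Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Royden's theorem for the length spectrum metric: every surjective isometry between length spectrum Teichm\"uller spaces of surfaces of infinite type is induced by a homeomorphism of the surfaces. No assumption is made on the base hyperbolic structures. In particular, the isometry group of such a space is the extended length spectrum mapping class group. We also show that every surface of infinite genus has a length spectrum Teichm\"uller space which is nowhere locally bi-Lipschitz equivalent to $l^\infty$. These results answer two questions of Liu and Papadopoulos.
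\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a hyperbolic structure on a surface $X$ of infinite topological type. The length spectrum Teichm\"uller space $\T_{ls}(H)$ consists of the marked hyperbolic structures in which all simple closed geodesics have the same lengths as in $H$, up to a bounded factor. Half the logarithm of the best factor is the length spectrum distance $d_{ls}$. Let $\mathrm{MCG}^{\pm}_{ls}(H)$ be the group of isotopy classes of homeomorphisms of $X$, possibly reversing the orientation, which change $H$-lengths by a bounded factor. This group acts isometrically on $\T_{ls}(H)$. Liu and Papadopoulos \cite[\S2]{LP} asked whether it is the whole isometry group, and the problem was posed again in \cite[Problem 4.8]{Pap}. We solve it for all $H$.

\begin{theorem}\label{th:A}
Let $H$ and $H'$ be hyperbolic structures on surfaces $X$ and $X'$ of infinite type. Every surjective isometry $\T_{ls}(H)\to\T_{ls}(H')$ is induced by a length spectrum bounded homeomorphism $X\to X'$, which is unique up to isotopy. In particular,
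\[\mathrm{Isom}(\T_{ls}(H),d_{ls})=\mathrm{MCG}^{\pm}_{ls}(H).\]
\end{theorem}

For the Teichm\"uller metric, the corresponding result is due to Royden \cite{Ro} and Earle and Kra \cite{EK} in finite type, and to Markovic \cite{Mar} in general. For Thurston's asymmetric metric it is due to Walsh \cite{Wal}, on surfaces of finite area. An isometry of Thurston's metric is an isometry of $d_{ls}$, so Theorem \ref{th:A} also extends Walsh's theorem to infinite type. The converse implication is not formal, and it is one of the steps of our proof.

Liu and Papadopoulos also asked whether any two length spectrum Teichm\"uller spaces of a given surface are locally bi-Lipschitz equivalent. Fletcher \cite{Fl} had shown that infinite-dimensional quasiconformal Teichm\"uller spaces are locally bi-Lipschitz equivalent to $l^\infty$. Later, \v Sari\'c \cite{Sa} proved the same for $\T_{ls}(H)$ when $H$ has a pants decomposition whose lengths are bounded above. Every surface of infinite type carries such a structure, so the next theorem gives a negative answer.

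\begin{theorem}\label{th:B}
Every surface of infinite genus carries a complete hyperbolic structure $H$ such that no nonempty open subset of $\T_{ls}(H)$ is bi-Lipschitz equivalent to an open subset of $l^\infty$.
\end{theorem}

As in the work of Ivanov \cite{Iv} and Walsh, we prove Theorem \ref{th:A} by making an isometry act on the complex of curves. We detect curves by means of pairs $(v,z)$ for which the set $\{y: d_{ls}(v,y)+d_{ls}(y,z)=d_{ls}(v,z)\}$ has nonempty interior. The analogous sets for Thurston's metric are the envelopes studied in \cite{DLRT}. The main difficulty is specific to infinite type: the curves which almost realize a distance may leave every compact set. We rule this out by truncating an earthquake.

The paper is organized as follows.

Section \ref{s:var} contains the facts we need on the variation of length functions.

In Section \ref{s:pinch}, we show that the logarithm of the length of a curve agrees, on each bounded set and up to a constant, with the distance to a point.

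In Section \ref{s:comp}, we construct compactly supported deformations which shorten a given curve at a definite rate.

Theorem \ref{th:A} is proved in Section \ref{s:isom}, in a more general form, and Theorem \ref{th:B} in Section \ref{s:loc}.

\medskip
Our conventions are the following. Surfaces are connected and orientable, and their boundary components are circles. The surface $X$ is either of infinite type, or of genus $g$ with $n$ punctures and boundary components in all, where $3g-3+n\ge4$. Hyperbolic structures are subject to one condition:

\medskip
\noindent($\star$) The structure is obtained by gluing hyperbolic pairs of pants, whose holes are closed geodesics or cusps.

\medskip
\noindent Any topological pants decomposition can then be straightened and gives Fenchel--Nielsen coordinates \cite{ALPSS}. Put $\Gamma=\pi_1(X)$. A marked structure $y$ has a holonomy $\rho_y$ and a complete extension $\hat y=\Hy/\rho_y(\Gamma)$, obtained by adding funnels and half-planes \cite{BS}. A Beltrami differential $\mu$ on $\hat y$ with $\|\mu\|_\infty<1$ defines a new structure $y^\mu$, called a \emph{quasiconformal deformation} of $y$. A change of finitely many Fenchel--Nielsen coordinates is such a deformation.

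Let $\Sc=\Sc(X)$ be the set of homotopy classes of simple closed curves which bound neither a disk nor a punctured disk. Its elements are the \emph{boundary} curves and the \emph{interior} curves. We write $l_y(\alpha)$ for the geodesic length and $i(\alpha,\beta)$ for the intersection number, and we extend both homogeneously to curves with positive weights. Put
\[d_{Th}(x,y)=\log\sup_{\alpha\in\Sc}\frac{l_y(\alpha)}{l_x(\alpha)},\qquad d(x,y)=2d_{ls}(x,y)=\max\{d_{Th}(x,y),d_{Th}(y,x)\}.\]
Two marked structures with $d(x,y)=0$ are equivalent \cite[\S2]{LP}, and we identify them.

\begin{definition}
A \emph{length spectrum space} on $X$ is a nonempty set $\T$ of marked hyperbolic structures on which $d$ is finite and which is stable under quasiconformal deformations. It is equipped with the metric $d$.
\end{definition}

This covers $\T_{ls}(H)$, whether or not one requires the structures to be complete as in \cite{LP}. It also covers the quasiconformal Teichm\"uller space with the length spectrum metric, studied by Shiga \cite{Sh}. Open balls in $\T$ are denoted by $B(y,r)$, and the distance in $\Hy$ or in a surface by $\dist$. The constant $C$ may change from line to line.

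\section{The variation of length functions}\label{s:var}

The material in this section is essentially classical. We use the Collar Lemma in the form given in \cite[Ch.~4]{Bu}. A simple closed geodesic $\gamma$ of length $l$ has a standard collar of half-width $w(l)=\operatorname{arcsinh}(1/\sinh(l/2))$, and any other simple closed geodesic which enters this collar crosses $\gamma$.

\begin{lemma}[Thurston, Gu\'eritaud--Kassel]\label{l:all}
If $K\ge1$ and $l_y\le Kl_x$ on $\Sc$, then $l_y\le Kl_x$ on all closed curves.
\end{lemma}

\begin{proof}
It suffices to consider a subsurface of finite type. If some closed curve has a ratio greater than $K$, so does the best equivariant Lipschitz constant. By \cite[Theorem 1.3]{GK} (see \cite{Th} for finite area), this constant is the stretch factor along a compact geodesic lamination. Simple closed curves approximating a minimal sublamination then have ratios greater than $K$.
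\end{proof}

\begin{lemma}\label{l:hol}
On the set $\|\mu\|_\infty\le1/2$, the first and second derivatives of $\mu\mapsto\log l_{y^\mu}(\beta)$ are bounded by a universal constant.
\end{lemma}

\begin{proof}
Take independent Beltrami coefficients on the upper and lower half-planes. The complex length of $\beta$ in the resulting quasi-Fuchsian group is holomorphic and has positive real part. The imaginary part of its logarithm is therefore bounded by $\pi/2$, and Cauchy's estimates apply.
\end{proof}

\begin{lemma}\label{l:twist}
Let $a_n$ be weighted elements of $\Sc$ such that $l_y(a_n)\to P(y)>0$ for all $y$ in an open set $W$. Let $y\in W$, let $c$ be an interior curve, and let $y_\tau$ be the time-$\tau$ twist of $y$ about $c$. Then $l_{y_\tau}(a_n)$ converges, for every $\tau\in\mathbb R$, to a positive convex function $P_c(\tau)$ which is determined by $P$. Moreover,
\[\lim_{n\to\infty} i(a_n,c)=\lim_{|\tau|\to\infty}P_c(\tau)/|\tau|.\]
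\end{lemma}

\begin{proof}
In a lift of the collar of $c$, the twist is $z\mapsto ze^{\tau h(\arg z)}$ for a fixed monotone Lipschitz function $h$. Its Beltrami coefficient is $i\tau h'/(2-i\tau h')$ times $z/\bar z$. This is holomorphic in $\tau$, and of norm less than $1$, in a strip around $\mathbb R$. So the lengths extend to that strip with positive real part. They converge for small real $\tau$, hence everywhere by Vitali's theorem, and the limit is analytic. It is convex by \cite{Ke}. The last assertion follows from the standard inequality $|\,l_{y_\tau}(a_n)-|\tau|\,i(a_n,c)\,|\le l_y(a_n)$, a special case of Lemma \ref{l:eq} below.
\end{proof}

\begin{lemma}\label{l:eq}
Let $E$ be the left or right earthquake of $\Hy$ along a measured lamination $\lambda$. Then $|\dist(Ep,Ep')-\lambda([p,p'])|\le\dist(p,p')$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\lambda$ is finite. The upper bound on $\dist(Ep,Ep')$ is clear. Orient the leaves crossing $[p,p']$ towards the same side of this segment, and use the crossing points as origins. The preimage of $[Ep,Ep']$ arrives on the $k$-th leaf at a position $u_k^-$ and leaves it at $u_k^+$. The differences $u_k^+-u_k^-$ are the weights, with a common sign. By the triangle inequality, $|u_k^+-u^-_{k+1}|$ is at most the sum of the lengths of the pieces of the two segments between the leaves $k$ and $k+1$. The same holds for the two end pieces, and we sum.
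\end{proof}

For a closed geodesic $\beta$ with a lift $\tilde\beta$, let $\theta_\beta$ be the quadratic differential on $\Hy$ which is $dz^2/z^2$ when $\tilde\beta$ is the imaginary axis. Put $r_\beta=\dist(\cdot,\tilde\beta)$. If a unit vector $v$ makes an angle $\omega$ with the level curve of $r_\beta$, then
\begin{equation}\label{e:theta}
\theta_\beta(v)=e^{2i\omega}/\cosh^2r_\beta .
\end{equation}
Gardiner's formula \cite[Ch.~8]{IT} for the derivative of the length is
\begin{equation}\label{e:gard}
dl_\beta(\mu)=\frac2\pi\operatorname{Re}\int_{\Hy/\langle\beta\rangle}\mu\,\theta_\beta .
\end{equation}

We say that a $\rho_y(\Gamma)$-invariant complex measure $m$ on $T^1\Hy$ has \emph{local mass} at most $M$ if $|m|$ gives mass at most $M$ to the vectors based in any unit ball. Comparison with the area measure then gives
\begin{equation}\label{e:tail}
\int_{\{r_\beta\ge r\}/\langle\beta\rangle}e^{-2r_\beta}\,d|m|\le CMe^{-r}\,l_y(\beta)\qquad(r\ge0).
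\end{equation}

\begin{lemma}\label{l:measure}
For such a measure $m$, there is a Beltrami differential $\mu$ on $\hat y$ with $\|\mu\|_\infty\le CM$, supported within distance $1$ of the projection of the support of $m$, such that for all $\beta$,
\[dl_\beta(\mu)=\operatorname{Re}\int_{T^1\Hy/\langle\beta\rangle}\theta_\beta\,dm.\]
\end{lemma}

\begin{proof}
By the mean value property, each $v\in T^1\Hy$ equivariantly determines a bounded Beltrami coefficient $\mu_v$, supported in the unit ball about its basepoint, with $\frac2\pi\int\mu_v\theta=\theta(v)$ for all holomorphic $\theta$. Take $\mu=\int\mu_v\,dm(v)$ and use (\ref{e:gard}).
\end{proof}

Let $\tilde\beta$ be the imaginary axis, and let $g$ be the semicircle with center $a$ and radius $R$, parametrized by arclength. With $\kappa=a/R$, we have
\[\int_g\theta_\beta(g')\,ds=-\int_0^\pi\frac{\sin\phi\,d\phi}{(1+\kappa e^{-i\phi})^2}.\]
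Expanding in powers of $\kappa$ or of $1/\kappa$ gives the terms of the formulas of Wolpert \cite{Wo} and Riera \cite{Ri}. If $|\kappa|<1$, the imaginary part is $-\pi\kappa$, and $\kappa$ is the cosine of the angle at which $g$ crosses $\tilde\beta$. If $|\kappa|>1$, the integral is the positive real number $\sum_{n\ge1}2\kappa^{-2n}/(2n+1)$.

Put $k_\beta=\pm\frac1\pi\operatorname{Im}\theta_\beta$. We choose the sign so that the integral of $k_\beta$ along a geodesic crossing $\tilde\beta$ at $p$ is the term $\cos\angle_p$ of Kerckhoff's formula \cite{Ke} for the derivative of $l(\beta)$ along a left earthquake.

\begin{lemma}\label{l:parts}
Let $\chi:g\to[0,1]$ be Lipschitz. If $g$ is asymptotic to $\tilde\beta$, assume that $\chi\to0$ at the common endpoint. Then
\[\Big|\int_g\chi\, k_\beta\,ds-\chi(p)\cos\angle_p\Big|\le 2\int_g|\chi'|\,e^{-2r_\beta}ds,\]
where the cosine term is omitted if $g$ does not cross $\tilde\beta$.
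\end{lemma}

\begin{proof}
By (\ref{e:theta}), $|k_\beta|\le|r_\beta'|/\cosh^2r_\beta$ along $g$. So the integral of $k_\beta$ from a point of $g$ to infinity, in the direction in which $r_\beta$ increases, is at most $2e^{-2r_\beta}$ in absolute value. Integrate by parts with these primitives on each side of the minimum of $r_\beta$. The boundary terms add up to $\int_gk_\beta\,ds$ times the value of $\chi$ at that minimum. In the asymptotic case, $r_\beta$ is monotone and there is no boundary term.
\end{proof}

\begin{lemma}\label{l:open}
For every $A$ there is $\kappa_A>0$ with the following property. If $\gamma\in\Sc$ and $l_y(\gamma)\le A$, then there is $y'$ with $d(y,y')\le1$ and $l_{y'}(\gamma)\ge e^{\kappa_A}l_y(\gamma)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:measure} to arclength on the lifts of $\gamma$. Its local mass is bounded in terms of $A$, by the Collar Lemma. The lift $\tilde\gamma$ contributes $l_y(\gamma)$ to $dl_\gamma(\mu)$, and the other lifts contribute positive amounts. By Lemma \ref{l:hol}, we can take $y'=y^{s\mu}$ with $s$ depending only on $A$.
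\end{proof}

\section{The length spectrum distance along a pinching ray}\label{s:pinch}

Fix $x_0\in\T$, a curve $\gamma\in\Sc$, and a pants decomposition containing $\gamma$. The \emph{pinching ray} $(x_t)_{t\ge0}$ of $\gamma$ is obtained by multiplying the length of $\gamma$ by $e^{-t}$. The other lengths of the decomposition are kept fixed, and so are all the twists, measured as angles.

\begin{proposition}\label{p:pinch}
Put $\eta=1/10$.
\begin{enumerate}[(a)]
\item We have $l_{x_t}\le C(1+t)\,l_{x_0}$, and $l_{x_t}(\alpha)\le 2t\,i(\alpha,\gamma)+C_\alpha$ for each $\alpha\in\Sc$.
\item Let $U\subset\T$ be bounded. For all large $t$, all $u\in U$ and all $y\in B(x_t,\eta)$,
\[d(u,y)=\log l_u(\gamma)-\log l_y(\gamma).\]
\item If $\alpha_n\in\Sc$ and $l_{x_{t_n}}(\alpha_n)/l_{x_0}(\alpha_n)\to0$, then $l_v(\alpha_n)/l_u(\alpha_n)\to l_v(\gamma)/l_u(\gamma)$ for all $u,v\in\T$.
\end{enumerate}
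\end{proposition}

\begin{proof}
Remove the standard collar of $\gamma$ from the adjacent pairs of pants. As $t\to\infty$, they converge to pairs of pants with a cusp neighborhood removed. Hence there are markings $x_0\to x_t$ which are uniformly bi-Lipschitz outside the collar, and which are products in the radial and angular coordinates inside it. The collar has half-width $t+O(1)$ in $x_t$, and (a) follows. We also see that the curves $\alpha\neq\gamma$ with $i(\alpha,\gamma)=0$ have uniformly comparable lengths in $x_0$ and $x_t$.

Suppose now that $N=i(\alpha,\gamma)>0$. A lift of $\alpha$ crosses successive lifts $\gamma_j$ of $\gamma$. In a structure $y$, let $d_j(y)=\dist(\gamma_j,\gamma_{j+1})$. Let $s_j(y)$ be the signed distance along $\gamma_j$ between the feet of the two adjacent common perpendiculars. Points at distances $a$ and $b$ from the ends of such a perpendicular are at a distance $D$ with $\cosh D\ge(\cosh d_j-1)\cosh a\cosh b$. Since $d_j\ge 2w(l_y(\gamma))$, we get
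\begin{equation}\label{e:broken}
0\le\sum_{j=1}^N\big(d_j(y)+|s_j(y)|\big)-l_y(\alpha)\le CN,
\end{equation}
where $C$ depends only on an upper bound for $l_y(\gamma)$.

We first compare the $d_j$ in different structures. A suitable product $g_j$ of generators of the stabilizers of $\gamma_j$ and $\gamma_{j+1}$ is a figure-eight curve, and
\begin{equation}\label{e:eight}
\cosh\frac{l(g_j)}2=\sinh^2\frac{l(\gamma)}2\,\cosh d_j+\cosh^2\frac{l(\gamma)}2 .
\end{equation}
So $d_j=\frac12l(g_j)+2|\log l(\gamma)|+O(1)$ when $l(\gamma)$ is bounded above. By Lemma \ref{l:all}, $d_j$ then changes by a bounded factor over a bounded distance. Moreover $d_j(x_0)\le Cd_j(x_t)$, because the common perpendicular in $x_t$ is a simple arc and meets the collar only in its two radial end segments. Thus
\begin{equation}\label{e:dj}
d_j(u)\le Cd_j(y)\quad\text{and}\quad d_j(y)\ge2t-C\qquad(u\in U,\ y\in B(x_t,\eta)).
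\end{equation}

Next we compare the twisting numbers $n_j(y)=s_j(y)/l_y(\gamma)$, as in \cite[\S3]{Mi}. Fix a curve $\alpha_*$ crossing $\gamma$ once or twice, and let $s_*$ and $n_*$ refer to one of its crossings. Any other lift of $\gamma$ projects to an interval of $\gamma_j$ of length less than $l_y(\gamma)$, and the cyclic order of the endpoints of the lifts does not depend on $y$. Therefore $n_j(y)-n_*(y)$ is independent of $y$, up to a universally bounded error.

For $y\in B(x_t,\eta)$, apply (\ref{e:broken}), (\ref{e:dj}) and (a) to $\alpha_*$. This gives $|s_*(y)|\le4(e^\eta-1)t+C\le t/2+C$. Likewise $|n_*(u)|\le C$ on $U$. Put $K=l_u(\gamma)/l_y(\gamma)$, which is comparable to $e^t$. Then
\[|s_j(u)|\le K\big(|s_j(y)|+t/2+C\big),\]
and (\ref{e:broken}) and (\ref{e:dj}) give
\[Kl_y(\alpha)-l_u(\alpha)\ge\sum_{j=1}^N\Big((K-C)\,d_j(y)-K(t/2+C)\Big)\ge0\]
for all large $t$, uniformly in $\alpha$. The ratios $l_u/l_y$ of the curves disjoint from $\gamma$ are bounded, and all the ratios $l_y/l_u$ are $O(t)$ by (a). This proves (b).

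In (c), we may assume that each $\alpha_n$ crosses $\gamma$. The same estimates give, for each fixed $u$,
\[\Big|l_u(\alpha_n)-l_u(\gamma)\sum_j|n_j(x_0)|\Big|\le C_u\sum_jd_j(x_0)\le C_u\,l_{x_{t_n}}(\alpha_n)=o\big(l_{x_0}(\alpha_n)\big),\]
and the result follows.
\end{proof}

We call $h:\T\to\mathbb R$ \emph{distance-like} if for every finite set $F\subset\T$ there is $z\in\T$ such that $d(\cdot,z)-h$ is constant on $F$. This notion is invariant under isometries. By (b), $\log l(\gamma)$ is distance-like for every $\gamma\in\Sc$.

\begin{corollary}\label{c:crit}
Suppose that $h$ is distance-like and that $h(x_{t_n})+\log t_n\to-\infty$ for some sequence $t_n\to\infty$. Then $h-\log l(\gamma)$ is constant.
\end{corollary}

\begin{proof}
Fix $u$ and $v$. Choose $z_n$ for the set $\{u,v,x_{t_n}\}$. Then choose $\alpha_n\in\Sc$ and $\epsilon_n=\pm1$ with $\epsilon_n\log(l_u(\alpha_n)/l_{z_n}(\alpha_n))\ge d(u,z_n)-1/n$. For $y=v$ and for $y=x_{t_n}$ we obtain
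\[\epsilon_n\log\frac{l_y(\alpha_n)}{l_u(\alpha_n)}\le h(y)-h(u)+\frac1n .\]
Take $y=x_{t_n}$. By (a), $\epsilon_n=1$ for large $n$, and so (c) applies to $\alpha_n$. Taking $y=v$, we get $\log(l_v(\gamma)/l_u(\gamma))\le h(v)-h(u)$. Now exchange $u$ and $v$.
\end{proof}

\section{Compactly supported deformations}\label{s:comp}

If a curve is much shorter in $x$ than in $y$, then the earthquake from $y$ to $x$ shortens it at a definite rate. We show that a compactly supported deformation does as well. It is essential that the constant $C_0$ below does not depend on the curve.

\begin{proposition}\label{p:short}
There is a universal constant $C_0$ with the following property. Let $B\subset\T$ be a ball, and let $x\in\T$, $K\ge1$ and $\alpha\in\Sc$ satisfy
\[l_x\le Kl_y\quad\text{and}\quad l_x(\alpha)\le\tfrac12\,l_y(\alpha)\qquad\text{for all }y\in B.\]
Then there is $M$ such that for each $y\in B$, some compactly supported Beltrami differential $\mu$ on $\hat y$ satisfies
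\[\|\mu\|_\infty\le M,\qquad d\log l_\alpha(\mu)\le-\tfrac14,\qquad|d\log l_\beta(\mu)|\le C_0K\ \text{ for all }\beta\in\Sc.\]
\end{proposition}

\begin{proof}
Otherwise there is, for each integer $L$, a point $y_L\in B$ at which $M=L^2$ does not suffice. We shall construct a suitable $\mu$ at $y_L$ for some large $L$.

\smallskip
\emph{Step 1: normalization.} Each Fenchel--Nielsen coordinate is bounded on $B$. After passing to a subsequence, the coordinates of $y_L$ converge to those of a structure $y_\infty$, which need not belong to $\T$. Let $\Gamma^d\supset\Gamma$ be the fundamental group of the double of $X$, with $\Gamma^d=\Gamma$ if $\partial X=\emptyset$. We normalize the holonomies $\rho_L$ of the doubled structures so that they converge on $\Gamma^d$ to $\rho_\infty$. Let $a\in\Gamma$ represent $\alpha$, and let $b\in\Gamma^d$ be an element whose axis crosses the axis $\tilde\alpha$ of $a$. We may assume that $\tilde\alpha$ and the crossing point $o$ do not depend on $L$.

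Choose a finite set of elements $h\in\Gamma$ whose matrices span $M_2(\mathbb R)$ under each of $\rho_\infty$ and $\rho_x$. The norm of the matrix of $g$ is then comparable to $\max_h|\operatorname{tr}(gh)|$. Hence
\[\dist(o,\rho(g)o)=\max_h l_\rho(gh)+O(1)\qquad(g\in\Gamma),\]
uniformly for $\rho=\rho_x$, $\rho_\infty$ and $\rho_L$ with $L$ large. By Lemma \ref{l:all}, this has two consequences. First,
\begin{equation}\label{e:coarse}
\dist(o,\rho_x(g)o)\le K\dist(o,\rho_L(g)o)+C .
\end{equation}
Second, for each $r$, only finitely many $g\in\Gamma$ satisfy $\dist(o,\rho_L(g)o)\le r$ for some $L$. So $\rho_L(\Gamma)$ converges geometrically to $\rho_\infty(\Gamma)$.

\smallskip
\emph{Step 2: an earthquake.} Let $\Gamma$ act through $\rho_L$. Choose an exhaustion of $X$ by connected finite unions of pairs of pants $F_L$, such that $\Gamma_L=\pi_1(F_L)$ contains every $g$ with $\dist(g\tilde\alpha,\tilde\alpha)\le10L$. Put $A=\Gamma_L\tilde\alpha$. The translates $gA$, for $g\in\Gamma/\Gamma_L$, are more than $10L$ apart.

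Double $F_L$ along its whole boundary. By Thurston's earthquake theorem \cite{Th2,Ke}, a left earthquake along a compactly supported measured lamination $\lambda$ carries the double of $y_L|F_L$ to the double of $x|F_L$. We lift $\lambda$ and the earthquake $E$ to $\Hy$. Lemma \ref{l:eq} shows that $i(\lambda,h)\le l_{y_L}(h)+l_x(h)$, so that
\begin{equation}\label{e:bdd}
i(\lambda,h)\text{ is bounded as }L\to\infty,\text{ for each hyperbolic }h\in\Gamma^d.
\end{equation}
In particular $\rho_x(a)$ and $\rho_x(b)$ move $Eo$ by bounded amounts, and so $Eo$ stays in a bounded set. Now Lemma \ref{l:eq} and (\ref{e:coarse}) give $\lambda([o,go])\le(K+1)\dist(o,go)+C$ for $g\in\Gamma_L$. Since $A=\Gamma_L[o,ao]$, it follows that
\begin{equation}\label{e:AA}
\lambda([p,p'])\le(K+1)\dist(p,p')+C\qquad(p,p'\in A),
\end{equation}
with $C$ independent of $L$.

\smallskip
\emph{Step 3: truncation.} On each leaf of $\lambda$, put $\chi=\max\{0,1-s/L\}$, where $s$ is the distance along the leaf to its nearest transverse intersection with $A$. Translate $\lambda$ and $\chi$ by the cosets in $\Gamma/\Gamma_L$. Let $m_L$ be the sum of the translates of the measure $\lambda\times ds$ restricted to $\{\chi>0\}$. We regard it as a flip-invariant measure on $T^1\Hy$. Modulo $\Gamma$, it has compact support and mass at most $2L\,i(\lambda,\alpha)$.

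Let $\sigma$ be a geodesic segment of length at most $L$. Consider the leaves of the translates $g\lambda$ which cross $\sigma$ within leafwise distance $2L$ of an intersection with $gA$. Any two of these intersections are at most $5L$ apart, so only one coset occurs. The leaves lying between two given ones cross the segment which joins the corresponding intersections. By (\ref{e:AA}), for large $L$,
\begin{equation}\label{e:cross}
\text{these leaves have total transverse measure at most }12KL.
\end{equation}
Applying this to the sides of a fixed polygon around a unit ball, we find that $\nu_L=m_L/L$ has local mass at most $CK$, with $C$ universal.

Lemma \ref{l:measure} now provides a compactly supported $\mu$ with $\|\mu\|_\infty\le CKL\le L^2$ and $dl_\beta(\mu)=\int\chi k_\beta\,dm_L$ for all $\beta$. We apply Lemma \ref{l:parts} on each leaf. Its hypothesis holds on almost every leaf asymptotic to $\tilde\beta$, because $m_L$ is finite on $\{r_\beta\le1\}/\langle\beta\rangle$. Since $|\chi'|\le1/L$, we get
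\begin{equation}\label{e:main}
\Big|dl_\beta(\mu)-\int_\beta\chi\cos\angle\Big|\le2\int_{T^1\Hy/\langle\beta\rangle}e^{-2r_\beta}\,d\nu_L .
\end{equation}
The integral on the left is over one period of $\tilde\beta$, with respect to the transverse measure of all the translates. Cut a long segment of $\tilde\beta$ into pieces of length $L$. Then (\ref{e:cross}) bounds this integral by $12K\,l_{y_L}(\beta)$. By (\ref{e:tail}), the right side is at most $CK\,l_{y_L}(\beta)$. This gives the constant $C_0$.

For $\beta=\alpha$, only the trivial coset contributes to the integral on the left, and $\chi=1$ on $\tilde\alpha$. The integral is thus the derivative of $l(\alpha)$ along the earthquake. By convexity \cite{Ke}, it is at most $l_x(\alpha)-l_{y_L}(\alpha)\le-\frac12l_{y_L}(\alpha)$. It remains to show that the right side of (\ref{e:main}) tends to $0$ when $\beta=\alpha$. By (\ref{e:tail}), it is enough to prove that $\nu_L\to0$ on compact sets.

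\smallskip
\emph{Step 4: the limit of $\nu_L$.} Let $\nu$ be a weak limit of a subsequence. By geometric convergence and (\ref{e:bdd}), it descends to a finite measure on $T^1\hat y_\infty$. Modulo $\Gamma$, the endpoints of the segments $\{\chi>0\}$ have transverse measure at most $2\,i(\lambda,\alpha)$. Since we have divided by $L$, the measure $\nu$ is invariant under the geodesic flow. So $\nu$-almost every geodesic is recurrent.

Each recurrent geodesic $g$ is crossed by the axis of some $h\in\Gamma^d$. Indeed, $g$ lies in the convex hull of the limit set of $\rho_\infty(\Gamma)$. If it is not a side of this hull, then an axis of $\Gamma$ crosses it. The sides are locally finite, so a recurrent side is closed. It then covers a component of $\partial X$, and an axis of $\Gamma^d$ crosses it.

On a fixed compact set, only the trivial coset contributes to $\nu_L$ when $L$ is large. By (\ref{e:bdd}), a small neighborhood of any vector tangent to $g$ has $\nu_L$-measure $O(1/L)$. Hence $\nu=0$.
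\end{proof}

\begin{corollary}\label{c:escape}
Let $a_n$ be weighted elements of $\Sc$ such that $\log l_y(a_n)$ converges uniformly on a ball $B=B(y_0,r)$. Suppose that some $x\in\T$ satisfies $l_x(a_n)\le\frac12l_y(a_n)$ for all $y\in B$ and all large $n$. Then either $\limsup i(a_n,c)>0$ for some interior curve $c$, or infinitely many $a_n$ are multiples of the same boundary curve.
\end{corollary}

\begin{proof}
Suppose that neither holds. We claim that for each $y\in\T$, the proportion of the length of $a_n$ in any compact subset of $\hat y$ tends to $0$. Otherwise the normalized length measures accumulate on a nonzero finite flow-invariant measure. Its support contains a recurrent geodesic $g$, which is simple and lies in $X$. Since $i(a_n,c)\to0$ for all $c$, the geodesic $g$ crosses no interior curve. So it lies in a pair of pants, is one of its cuffs, and is a boundary curve. But the $a_n$ eventually avoid the collar of that curve. This proves the claim.

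By (\ref{e:theta}), (\ref{e:gard}) and (\ref{e:tail}), the claim implies that $d\log l_{a_n}(\mu)\to0$ for every bounded compactly supported $\mu$. Integrating along $s\mapsto y^{s\mu}$, we see that $\lim l_y(a_n)$ is unchanged by compactly supported deformations. By uniform convergence, given $\delta>0$ we can fix a large $n$ such that
\[|\log l_y(a_n)-\log l_{y_0}(a_n)|<\delta\]
for all $y\in B$ obtained from $y_0$ by finitely many such deformations.

Choose $K\ge1$ with $l_x\le Kl_y$ on $B$, and apply Proposition \ref{p:short} to $a_n$. Let $s$ be small in terms of $M$. By Lemma \ref{l:hol}, a step $y\mapsto y^{s\mu}$ has length at most $(C_0K+1)s$ and lowers $\log l(a_n)$ by at least $s/8$. Starting from $y_0$, we can make at least $r/(2(C_0K+1)s)$ such steps inside $B$. This lowers $\log l(a_n)$ by at least $r/(16(C_0K+1))$, which is a contradiction for small $\delta$.
\end{proof}

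\section{The isometries of the length spectrum Teichm\"uller spaces}\label{s:isom}

In this section we prove the following result, which contains Theorem \ref{th:A}.

\begin{theorem}\label{th:main}
Let $\T$ and $\T'$ be length spectrum spaces on $X$ and $X'$, and let $\Phi:\T\to\T'$ be a surjective isometry. Then there is a homeomorphism $f:X\to X'$, unique up to isotopy, such that $\Phi(x)=f_*x$ for all $x\in\T$.
\end{theorem}

Fix $\gamma\in\Sc(X)$ and a pinching ray $(x_t)$ of $\gamma$. Put
\[z_t=\Phi(x_t),\qquad W_t=B(z_t,\eta),\qquad\psi(\Phi(x))=\log\frac{l_x(\gamma)}{l_{x_0}(\gamma)} .\]
Then $\psi$ is distance-like on $\T'$ and $\psi(z_t)=-t$. We shall show that $e^\psi$ is a multiple of a length function.

Call a triple $(v,s,t)$, with $v\in\T'$, \emph{good} if $d(v,z_t)=\psi(v)+t$ and
\[d(v,y)=\psi(v)-\psi(y)\ge1,\qquad d(y,z_t)=\psi(y)+t\ge1\qquad\text{for all }y\in W_s .\]
By Proposition \ref{p:pinch}(b), this holds when $s$ is large in terms of $v$, and $t$ is large in terms of $v$ and $s$.

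For a good triple, choose a sign $\epsilon=\pm1$ and weighted elements $a_n$ of $\Sc(X')$ with
\[l_v(a_n)=e^{\epsilon\psi(v)},\qquad\epsilon\log\frac{l_v(a_n)}{l_{z_t}(a_n)}\to d(v,z_t).\]
We call $(a_n)$ an \emph{extremal sequence} based at $v$. Since $d(v,y)+d(y,z_t)=d(v,z_t)$ on $W_s$, it asymptotically realizes both terms of this sum. That is,
\begin{equation}\label{e:ext}
\log l_y(a_n)\to\epsilon\psi(y)\quad\text{uniformly for }y\in W_s .
\end{equation}
By Lemma \ref{l:twist}, the limit $I(c)=\lim i(a_n,c)$ exists for each interior curve $c$. Corollary \ref{c:escape} applies, with $x=z_t$ if $\epsilon=1$ and with $x=v$ if $\epsilon=-1$. So if $I\equiv0$, then a subsequence of $(a_n)$ converges to a positive multiple of a boundary curve.

\begin{lemma}\label{l:same}
All extremal sequences have the same sign $\epsilon$ and the same function $I$. If $I\equiv0$, then there is a boundary curve $\sigma$ such that $\psi-\epsilon\log l(\sigma)$ is constant on $\T'$.
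\end{lemma}

\begin{proof}
Given good triples $(v,s,t)$ and $(v',s',t')$, choose $s''$ and then $t''$ so large that $(v,s,t'')$, $(v,s'',t'')$, $(v',s'',t'')$ and $(v',s',t'')$ are good. The definition of an extremal sequence does not involve the middle entry. So it suffices to compare two sequences which satisfy (\ref{e:ext}) on the same ball.

If their signs agree, then they have the same $I$ by Lemma \ref{l:twist}. If moreover $I\equiv0$, then they give the same weighted boundary curve, because boundary lengths are independent coordinates.

Suppose that their signs differ. On each twist line, the two positive convex functions of Lemma \ref{l:twist} have product $1$, by analyticity. A positive convex function cannot tend to $0$ at both ends, so neither of them tends to infinity at both ends. Thus $I\equiv0$ for both sequences. A product of two boundary lengths is then constant on a ball, which is absurd.

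The last assertion follows from the normalization $l_v(a_n)=e^{\epsilon\psi(v)}$, since $v$ is arbitrary.
\end{proof}

\begin{lemma}\label{l:sign}
We have $\epsilon=1$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon=-1$, and assume first that $I\equiv0$. Then $l_{z_t}(\sigma)$ is a multiple of $e^t$. Choose interior curves $c_1$ and $c_2$ filling a four-holed sphere which has $\sigma$ in its boundary. Since $l(\sigma)\le2l(c_1)+2l(c_2)$, one of them, say $c_1$, satisfies $l_{z_t}(c_1)\ge e^t/C$ for arbitrarily large $t$. The equality $d(v,z_t)=\psi(v)+t$ then gives $\psi(v)\ge-\log l_v(c_1)-C$ for all $v$. This fails along a pinching ray of $c_1$, on which $\psi$ is constant.

Assume now that $I(c)>0$. For every $v\in\T'$, the Collar Lemma applied to an extremal sequence based at $v$ gives
\[e^{-\psi(v)}\ge2\,w(l_v(c))\,I(c).\]
So $\psi$ is bounded above on the set $\{l(c)\le1\}$. Let $(v_s)$ be a pinching ray of $c$. That set contains the ball $B(v_s,s-C)$. Hence $l(\gamma)\le A$ on $B(\Phi^{-1}(v_s),s-C)$, with $A$ independent of $s$. Apply Lemma \ref{l:open} repeatedly, starting from the center of this ball. We obtain $\psi(v_s)\le C-\kappa_As$.

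By Corollary \ref{c:crit}, applied in $\T'$, the function $\psi-\log l(c)$ is constant. Then $\psi$ is constant along the twist lines of $c$, and Lemma \ref{l:twist} gives $I(c)=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{c:Th}
The map $\Phi$ preserves $d_{Th}$.
\end{corollary}

\begin{proof}
Let $u,v\in\T'$ and let $t$ be large. Since $\epsilon=1$,
\[\psi(v)+t=d_{Th}(z_t,v)\le d(z_t,u)+d_{Th}(u,v)=\psi(u)+t+d_{Th}(u,v).\]
Taking the supremum over $\gamma$, we get $d_{Th}(\Phi^{-1}u,\Phi^{-1}v)\le d_{Th}(u,v)$. The same argument applies to $\Phi^{-1}$.
\end{proof}

Thus lengths grow at most linearly along $(z_t)$, while the extremal sequences shrink exponentially. The next lemma shows that this produces a short curve.

\begin{lemma}\label{l:thin}
Fix $A\ge1$ and let $t$ be large. Suppose that two simple closed geodesics satisfy $l(c)\le At$ and $l(\beta)\le Ae^{-t}\,i(\beta,c)$. Then some simple closed geodesic $\sigma$ crosses $c$ and has length at most $Ce^{-t}$, where $C$ depends only on $A$.
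\end{lemma}

\begin{proof}
By averaging, a lift of $\beta$ contains an arc $b$ of length $t/4$ which crosses at least $te^t/(4A)$ lifts of $c$. So the unit ball about some point $q\in b$ meets at least $e^t/(2A)$ of them. Let $\iota$ be the minimum of $1$ and the injectivity radius at $q$. The ball of radius $2$ about $q$ projects to the surface with multiplicity at most $C/\iota$. Hence $e^t\le C\,l(c)/\iota$, that is, $\iota\le Cte^{-t}$.

Simple closed geodesics avoid the standard cusp regions. So $q$ projects into the collar of a geodesic $\sigma$, at distance at least $\log(1/\iota)-C\ge3t/4$ from the boundary of this collar. The whole arc $b$ is then at distance at least $t/2$ from that boundary. Since $b$ meets at most one lift of $\sigma$, we have $c\ne\sigma$, and so $c$ crosses $\sigma$.

Each component of the intersection of $c$ with the collar which reaches depth $t/2$ has length at least $t$. There are therefore at most $A$ such components. Projecting to the axis of $\sigma$, we see that each of them has at most $1+(At+t/4)/l(\sigma)$ lifts meeting $b$. Thus $te^t/(4A)\le A+Ct/l(\sigma)$, as required.
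\end{proof}

\begin{proposition}\label{p:curve}
There is $\sigma\in\Sc(X')$ such that $\psi-\log l(\sigma)$ is constant.
\end{proposition}

\begin{proof}
By Lemmas \ref{l:same} and \ref{l:sign}, we may assume that $I(c)>0$ for some $c$. Corollary \ref{c:Th} and Proposition \ref{p:pinch}(a) give $l_{z_t}(c)\le Ct$ for $t\ge1$. For each large $t$, an extremal sequence for a good triple $(z_0,s,t)$ satisfies $l_{z_t}(a_n)\to e^{-t}$ and $i(a_n,c)\to I(c)$. By Lemma \ref{l:thin}, there is a curve $\sigma_t$ crossing $c$ with $l_{z_t}(\sigma_t)\le Ce^{-t}$.

Since $d(z_0,z_t)=t$, we have $l_{z_0}(\sigma_t)\le C$. Only finitely many closed geodesics of bounded length cross $c$. So a single curve $\sigma$ occurs for arbitrarily large $t$. Now apply Corollary \ref{c:crit} in $\T$ to the distance-like function $x\mapsto\log l_{\Phi(x)}(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
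Pinching shows that distinct curves have non-proportional length functions. So Proposition \ref{p:curve}, applied to $\Phi$ and to $\Phi^{-1}$, gives a bijection $\gamma\mapsto\gamma'$ from $\Sc(X)$ to $\Sc(X')$ and constants $k_\gamma>0$ such that
\[l_{\Phi(x)}(\gamma')=k_\gamma\,l_x(\gamma)\qquad(x\in\T).\]
Two curves are disjoint if and only if they can be made arbitrarily short at the same time. The boundary curves are those which are disjoint from all the others. Hence the bijection restricts to an isomorphism between the curve complexes of the interiors of $X$ and $X'$.

Such an isomorphism is induced by a homeomorphism $f$ of the interiors, which is unique up to isotopy. In infinite type this is \cite[Theorem 1.3]{BDR}, or \cite{HMV1}, together with \cite{HMV2}. In finite type, with $3g-3+n\ge4$, it is the theorem of Ivanov, Korkmaz and Luo; see \cite{Luo}.

Let $\alpha$ be an interior curve, and let $(x_t)$ be a pinching ray of a curve $\gamma$ crossing $\alpha$. Then $l_{x_t}(\alpha)\le2t\,i(\alpha,\gamma)+C$. The Collar Lemma for $\gamma'$ gives $l_{\Phi(x_t)}(\alpha')\ge2t\,i(\alpha,\gamma)-C$. Thus $k_\alpha\ge1$, and by symmetry $k_\alpha=1$.

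Let $p$ be a puncture or a boundary component of $X$. Our assumptions on $X$ provide a four-holed sphere with holes $p,c_1,c_2,c_3$, where the $c_j$ are interior curves, not necessarily distinct. Let $\alpha$ and $\beta$ be curves in it which cross twice, and let $\delta_\pm$ be the two curves obtained by resolving their crossings. Put $T=2\cosh(l/2)$. For a suitable numbering, we have the trace identity
\[T(\alpha)T(\beta)-T(\delta_+)-T(\delta_-)=T(p)T(c_1)+T(c_2)T(c_3).\]
So the length of $p$, which is $0$ for a puncture, is determined by the lengths of interior curves. It follows that $f$ matches punctures with punctures, and boundary components with boundary components. After an isotopy, $f$ extends to a homeomorphism $X\to X'$. Finally, $\Phi(x)$ and $f_*x$ have the same lengths on all of $\Sc(X')$, so they are equal.
\end{proof}

\begin{corollary}
Every bijection between length spectrum spaces which preserves $d_{Th}$ is induced by a homeomorphism. Two spaces $\T_{ls}(H)$ and $\T_{ls}(H')$ are isometric if and only if there is a length spectrum bounded homeomorphism between $H$ and $H'$.
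\end{corollary}

\section{The local geometry of the length spectrum Teichm\"uller spaces}\label{s:loc}

We now prove Theorem \ref{th:B}. On a surface of large systole, the infinitesimal length spectrum norm lies between a multiple of the $L^1$ norm and a small multiple of the $L^2$ norm. Grothendieck's inequality shows that such a norm is far from that of $l^\infty$. This use of the inequality goes back to \cite{LPe}. It states that for every real matrix $(m_{jk})$ and all vectors $u_j,v_k$ in the unit ball of a real Hilbert space,
\begin{equation}\label{e:groth}
\Big|\sum m_{jk}\langle u_j,v_k\rangle\Big|\le K_G\max_{|s_j|\le1}\sum_k\Big|\sum_jm_{jk}s_j\Big|,
\end{equation}
where $K_G$ is a universal constant.

On a closed hyperbolic surface $R$, we identify a holomorphic quadratic differential $\phi$ with the infinitesimal deformation $\operatorname{Re}\phi$ of the metric. Thus $dl_\beta(\phi)=\frac12\int_\beta\operatorname{Re}\phi(\beta')\,ds$. Norms are taken with respect to the hyperbolic metric.

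\begin{lemma}\label{l:L1}
We have $\|\phi\|_1\le C\area(R)\,\sup_{\beta\in\Sc(R)}|d\log l_\beta(\phi)|$, with $C$ universal.
\end{lemma}

\begin{proof}
The Beltrami differential $\mu=i\bar\phi/|\phi|$ represents the infinitesimal earthquake along some measured lamination $\lambda$ \cite{Ke2}. Since $\|\mu\|_\infty=1$, the associated vector field on the circle has bounded cross-ratio norm. This norm is equivalent to the supremum of the $\lambda$-measures of unit segments \cite{Ga,Hu}. Hence $l(\lambda)\le C\area(R)$.

By Wolpert's duality \cite{Wo,Ke2}, $dl_\lambda(\phi)$ is a fixed nonzero multiple of the Weil--Petersson symplectic pairing $\operatorname{Im}\int\mu\phi=\|\phi\|_1$. It remains to approximate $\lambda$ by weighted simple closed curves.
\end{proof}

We next define $H$. By residual finiteness, there is a closed hyperbolic surface with systole at least $n+10$. Remove a closed disk of radius $1$, uniformize, and cut off the funnel. We obtain a surface $\Sigma_n$ with one boundary geodesic $c_n$. By the Schwarz Lemma, $l(c_n)$ is bounded above and below, and the new metric dominates the old one. A loop of length less than $n$ lifts to a loop in $\Hy$ whose convex hull meets at most one lift of the disk. So all non-peripheral closed geodesics of $\Sigma_n$ have length at least $n$.

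A surface $X$ of infinite genus contains a locally finite family of disjoint copies of the $\Sigma_n$. Decompose the rest of $X$ into pairs of pants whose other cuffs have length $1$. The resulting structure $H$ is complete, by the Collar Lemma.

\begin{proof}[Proof of Theorem \ref{th:B}]
Suppose that a neighborhood of $y\in\T_{ls}(H)$ is bi-Lipschitz equivalent to an open subset of $l^\infty$. Fix a large number $r$, and let $n$ be large in terms of $r$. The constants $C$ may depend on $y$ and on the bi-Lipschitz constant, but not on $r$ or $n$.

Let $\Sigma$ be $\Sigma_n$ with the structure $y$, let $c$ be its boundary, and let $R$ be its double. By Lemma \ref{l:all}, $l(c)$ is bounded above and below, and the non-peripheral closed geodesics of $\Sigma$ have length at least $n/C$. By (\ref{e:eight}), so do its orthogeodesic arcs. Therefore the injectivity radius of $R$ is bounded below, and it is at least $r-C$ outside the $r$-neighborhood $N_r$ of $c$.

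Let $\mathcal Q$ be the real vector space of holomorphic quadratic differentials on $R$ which are symmetric about $c$. It is the tangent space to the Teichm\"uller space of $\Sigma$, and its dimension is $\frac3{4\pi}\area(R)$. By the mean value inequality, $|\phi|$ is bounded at each point by $C$ times the $L^2$ norm of $\phi$ on the surrounding unit ball. So the quadratic form $\int_{N_{r+1}}|\phi|^2$ has trace at most $Ce^r$. Hence there is a subspace $V\subset\mathcal Q$ of codimension at most $Cre^r$ on which
\begin{equation}\label{e:V}
dl_c(\phi)=0\quad\text{and}\quad\sup_{N_r}|\phi|\le Cr^{-1/2}\|\phi\|_2 .
\end{equation}
For large $n$ we have $\dim V\ge\area(R)/C$.

\smallskip
\emph{A map into $\T_{ls}(H)$.} Let $\phi\in V$. Since $dl_c(\phi)=0$, on a half-collar of $c$ of fixed width the tensor $\operatorname{Re}\phi$ is the Lie derivative of the metric along a vector field $Z$ tangent to $c$. Integration in Fermi coordinates gives such a $Z$, linear in $\phi$, with $|Z|\le Cr^{-1/2}\|\phi\|_2$. Subtract from $\operatorname{Re}\phi$ the Lie derivative along a cutoff of $Z$. We obtain an infinitesimal hyperbolic deformation $h_\phi$ of $\Sigma$ which vanishes near $c$, and we extend it by zero to $X$.

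Consider a geodesic segment of length $r/4$ in $(X,y)$. If it avoids $\Sigma\setminus N_r$, then $|h_\phi|\le Cr^{-1/2}\|\phi\|_2$ along it, by (\ref{e:V}). Otherwise its unit neighborhood embeds in $\Sigma$. The mean value and Cauchy--Schwarz inequalities then give the same bound for the average of $|h_\phi|$ along it. Consequently,
\[|d\log l_\beta(h_\phi)|\le Cr^{-1/2}\|\phi\|_2\qquad\text{for all }\beta\in\Sc(X).\]
The deformation $h_\phi$ changes only finitely many Fenchel--Nielsen coordinates. Varying them linearly, we get a map $J$ from a neighborhood of $0$ in $(V,\|\cdot\|_2)$ to $\T_{ls}(H)$, with $J(0)=y$. By Lemma \ref{l:hol}, $J$ is $Cr^{-1/2}$-Lipschitz near $0$.

\smallskip
\emph{A map out of $\T_{ls}(H)$.} Restrict a structure near $y$ to $\Sigma$, and double it. The Thurston distance between two doubles is computed by the simple closed geodesics and the simple orthogeodesic arcs of $\Sigma$ \cite[\S2]{LPST}. By (\ref{e:eight}) and Lemma \ref{l:all}, the logarithms of their lengths are $C$-Lipschitz functions near $y$. So this operation is $C$-Lipschitz for the length spectrum metrics. Compose it with a chart centered at $\Sigma$ whose derivative there is the identity of $\mathcal Q$. By Lemma \ref{l:L1}, the resulting map $Q$ into $(\mathcal Q,\|\cdot\|_1)$ is $C\area(R)$-Lipschitz near $y$. The derivative of $Q\circ J$ at $0$ is the inclusion $V\to\mathcal Q$.

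\smallskip
\emph{Linearization.} Choose unit vectors $u_1,\dots,u_m\in V$ such that the map $A:V\to l^\infty_m$ given by $A\phi=(\langle\phi,u_j\rangle)_j$ satisfies $\|A\phi\|_\infty\ge\frac12\|\phi\|_2$. Lipschitz maps into $l^\infty$ can be extended one coordinate at a time. By our assumption, $J\circ A^{-1}$ therefore extends to a $Cr^{-1/2}$-Lipschitz map from a neighborhood of $0$ in $l^\infty_m$ to $\T_{ls}(H)$. Compose this extension with $Q$, and take a limit of rescalings at $0$. We get a map $G:l^\infty_m\to(\mathcal Q,\|\cdot\|_1)$ with $G(A\phi)=\phi$ and with Lipschitz constant at most $Cr^{-1/2}\area(R)$.

Following Lindenstrauss \cite{Li}, mollify $G$ and average its derivative over larger and larger balls of $A(V)$. The mollified map sends $A\phi$ to $\phi+O(1)$. So any limit of these averages is a linear map $T:l^\infty_m\to(\mathcal Q,\|\cdot\|_1)$ with
\[TA\phi=\phi\quad(\phi\in V),\qquad\|T\|\le Cr^{-1/2}\area(R).\]

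Taking traces gives $\dim V=\sum_j\langle Te_j,u_j\rangle$, where $(e_j)$ is the standard basis. Using a measurable unit frame and taking real and imaginary parts, regard the elements of $\mathcal Q$ as real functions on two copies of $R$. Evaluation at a point $p$ is the inner product with a vector $v_p\in\mathcal Q$, and $\|v_p\|_2\le C$. Now (\ref{e:groth}), with the sum over $k$ replaced by an integral, yields
\[\frac{\area(R)}C\le\dim V=\sum_j\int(Te_j)(p)\,\langle u_j,v_p\rangle\,dp\le C\|T\|\le Cr^{-1/2}\area(R).\]
This is false for large $r$.
\end{proof}

The construction needs infinite genus, and the proof of Theorem \ref{th:main} uses points at arbitrarily large distances. We therefore end with two questions.

\begin{question}
Is every length spectrum Teichm\"uller space of a planar surface of infinite type locally bi-Lipschitz equivalent to $l^\infty$?
\end{question}

\begin{question}
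Is every isometry between connected open subsets of length spectrum Teichm\"uller spaces induced by a homeomorphism?
\end{question}

\end{document}
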